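# q-Deformed Relativistic Fermion Scattering: Simulation of a Potential Well by N Dirac Delta Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Sobhani, Chung and Hassanabadi observed graphically that, in the q-deformed Dirac equation, two delta potentials imitate the Ramsauer–Townsend effect of a square well. We study how accurate the imitation can be with $N$ deltas of arbitrary strengths and positions inside the well. For the scattering matrix on an energy window, the smallest possible error is asymptotic to $C/N^2$, and we find $C$ explicitly. The reflection and transmission coefficients obey no such barrier. For all wells outside an explicit exceptional set, they can be reproduced with error at most $\exp(-N^{1/24})$, and so can the Ramsauer–Townsend energies.*

## 1. Introduction

Delta potentials are the standard solvable substitutes for extended scatterers. Sobhani, Chung and Hassanabadi [1] used them in the Dirac equation with the deformed momentum $-i(1+qx^2)\,d/dx$. They solved the scattering problem for one delta, two deltas and a square well, and concluded from the plots that a double delta simulates the well. The same comparison appears in [2], and a deformed delta potential is treated in [3]. More recently, the resonances of two and three deltas were matched numerically, window by window [4].

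On the rigorous side, weak convergence of point measures implies norm resolvent convergence of one-dimensional Schrödinger operators [5], and upper error bounds for point approximations are known [6,7]. A delta array is also a splitting scheme with forward drift steps, and such schemes have order at most two [8,9]. In [10] this restriction is traced to a positive quadratic functional of the array, which will also appear below. The restriction concerns small steps with coefficients fixed in advance, so it does not cover arrays tuned to a given well and energy window.

We prove two results for tuned arrays. Theorem 1 gives the exact asymptotics of the best approximation of the scattering matrix. Theorem 2 shows that the coefficients plotted in [1] can be approximated faster than any power of $N$. To our knowledge both are new even for $q=0$.

Two ideas are borrowed. One is the canonical form of a generalized indefinite string [11]. The other is the Darboux transformation that removes a ground state without changing the transmission coefficient [12]. Transformations of this kind for the quadratic spectral problem used here are known from the two-component Camassa–Holm equation [13].

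Sec. 2 fixes the formalism, and Sec. 3 describes scattering close to that of the well. Sec. 4 finds the optimal error for the scattering matrix. Sec. 5 builds arrays from the Darboux partner of the well, and Sec. 6 applies them to the Ramsauer–Townsend effect.

## 2. q-Deformed Dirac Equation

Let $\hbar=c=1$, $m>0$ and $q\ge0$. As in [1], the scalar and vector potentials both equal $V$. Put

$$y=\frac{\tan^{-1}(\sqrt q\,x)}{\sqrt q},\qquad \lambda=E+m,\qquad \phi=\Phi_u,\qquad \chi=i\sigma_x\Phi_d,$$

where $\Phi_u,\Phi_d$ are the upper and lower spinors and $y=x$ if $q=0$. With primes denoting $d/dy$, each spin component satisfies

$$\phi'=\lambda\chi,\qquad \chi'=(2m+2V-\lambda)\phi. \tag{2.1}$$

We work with the following objects.

1. **The well** is $V=-V_0<0$ for $|x|<a$ and $V=0$ elsewhere. It occupies $|y|<b$, and we write

$$L=2b=\frac{2\tan^{-1}(\sqrt q\,a)}{\sqrt q},\quad \mu=2(m-V_0),\quad p^2=\lambda(\lambda-2m),\quad \eta^2=\lambda(\lambda-\mu). \tag{2.2}$$

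2. **An $N$-array** is a potential

$$V=\sum_{j=1}^N g_j\,\delta(x-x_j)=\sum_{j=1}^N v_j\,\delta(y-y_j),\qquad v_j=\frac{g_j}{1+qx_j^2}, \tag{2.3}$$

with $|x_j|\le a$ and arbitrary real $g_j$. At $y_j$, $\phi$ is continuous and $\chi$ jumps by $2v_j\phi$.

3. **The scattering matrix** is defined through stationary waves, as in [1]. For $E>m$ and $\pm y>b$, write $\phi=\alpha_\pm e^{-ip|y|}+\beta_\pm e^{ip|y|}$. Then $\beta=S\alpha$. The off-diagonal entry of $S$ is $t$, and $T=|t|^2=1-|r|^2$. For the well we write $S_0$ and $T_0$.

4. **The window** $J\subset(m,\infty)$ is a compact energy interval of positive length.

Matrix norms are operator norms. We use

$$\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \sigma_-=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad G(w)=\begin{pmatrix}w&1\\-1-w^2&-w\end{pmatrix}.$$

For a function $w$ of bounded variation, the substitution $\zeta=\chi-w\phi$ turns Eq. (2.1) into

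$$\binom{\phi}{\zeta}'=\Big[\lambda G(w)+(2m+2V-w')\sigma_-\Big]\binom{\phi}{\zeta}. \tag{2.4}$$

We always choose $w$ so that the deltas cancel in $2V-w'$.

## 3. Scattering of Relativistic Fermions Near the Potential Well

This section compares an array with the well. Here and in Sec. 4, integrals in $y$ run over $[-b,b]$ unless limits are shown, and estimates are uniform in $E\in J$.

Put $\psi(y)=e^{-\eta y\Omega}(\phi,\phi'/\eta)^{\mathsf T}$, which is constant inside the well. For an array, define $Z$ and $Q$ by

$$\psi(b^+)=Z\,\psi(-b^-),\qquad Q=\eta\,\Omega\,(Z-1).$$

Transfer and scattering matrices are smooth functions of each other as long as $t\ne0$. Hence $\|Q\|$ and $\|S-S_0\|$ are comparable when either is small.

The solutions $\cos\eta y$ and $\sin\eta y$ of the well continue outside it as standing waves with amplitudes $d_1,d_2$, where

$$d_1^2=\cos^2\eta b+\frac{\eta^2}{p^2}\sin^2\eta b,\qquad d_2^2=\sin^2\eta b+\frac{\eta^2}{p^2}\cos^2\eta b .$$

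Their incoming vectors are orthogonal, with lengths $d_i/\sqrt2$. So for the well $\psi=\sqrt2D^{-1}U\alpha$, where $D=\operatorname{diag}(d_1,d_2)$ and $U$ is unitary. Real solutions have $\beta=\bar\alpha$, which gives $S_0=U^{\mathsf T}U$.

Take a solution of the well (index 1) and a solution of the array (index 2). The change of their Wronskian across $[-b,b]$, computed in both sets of variables, is

$$2ip\,\alpha_1^{\mathsf T}(S-S_0)\alpha_2=\psi_1^{\mathsf T}Q\,\psi_2(-b^-).$$

For small $Q$ we have $\psi_2(-b^-)=(\sqrt2D^{-1}U+O(\|Q\|))\alpha_2$. Therefore

$$S-S_0=\frac1{ip}\,U^{\mathsf T}D^{-1}QD^{-1}U+O(\|Q\|^2). \tag{3.1}$$

Now $|\operatorname{tr}Q|\le\|D^{-1}QD^{-1}\|\operatorname{tr}D^2$ and $\operatorname{tr}D^2=2\lambda(E-m+V_0)/p^2$. Thus

$$\|S-S_0\|\ge\frac{p\,|\operatorname{tr}Q|}{2\lambda(E-m+V_0)}-O(\|Q\|^2), \tag{3.2}$$

with equality at leading order when $Q$ is a multiple of $D^2$.

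Next we express $Q$ through the array. Let

$$u(y)=V_0(y+b)+\sum_{y_j\le y}v_j,\qquad u_*=V_0L+\sum_jv_j,\qquad [u]=\max_{|y|\le b}\Big|\int_{-b}^yu\Big|,$$

and let $\|u\|$ be the norm in $L^2(-b,b)$. Let $P(y)$ be the orthogonal projector onto $(\cos\eta y,\sin\eta y)^{\mathsf T}$.

**Lemma 1.** *For $\|u\|,|u_*|\le1$, uniformly over all arrays,*

$$Q=2\lambda\Big(u_*P(b)-\int uP'\Big)-4\lambda^2\int u^2P+O\Big((\|u\|+|u_*|)([u]+\|u\|^2)\Big). \tag{3.3}$$

*Proof.* Use Eq. (2.4) with $w=2u$. The vector $e^{-\eta y\Omega}(\phi,\lambda\zeta/\eta)^{\mathsf T}$ evolves with a generator $B$ given by

$$\eta\,\Omega B=-2\lambda uP'-4\lambda^2u^2P .$$

Let $Z_1(y)$ be its propagator from $-b$. Undoing the substitution at $b$ gives $Z=(1-2\lambda u_*\eta^{-1}\Omega P(b))Z_1(b)$.

Integration by parts shows that the first Dyson term of $Z_1(y)$ is $O([u]+\|u\|^2)$. The higher terms sum to $O(\|u\|^2)$. Hence

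$$Z_1(b)=1+\int B+\int B(Z_1-1)=1+\int B+O\big(\|u\|([u]+\|u\|^2)\big).$$

Multiplying by the end factor gives Eq. (3.3). ∎

The strengths are unrestricted, so we must also exclude that an array with large $u$ happens to scatter like the well.

**Lemma 2.** *If $\max_J\|S-S_0\|\to0$ along a sequence of arrays, then $\|u\|+|u_*|\to0$.*

*Proof.* Let $M(\lambda)$ be the transfer matrix of Eq. (2.1) across $[-b,b]$. It is entire, has determinant 1, and is real for real $\lambda$. On the window it converges uniformly to the matrix $M_0$ of the well. We first extend this convergence to $\mathbb C$.

For $\operatorname{Im}\lambda\ge0$, Eq. (2.1) gives

$$\big(|\phi-i\chi|^2-|\phi+i\chi|^2\big)'=-4\operatorname{Im}\lambda\,(|\phi|^2+|\chi|^2)\le0 .$$

Let $\hat M$ be $M$ written in the variables $(\phi-i\chi,\phi+i\chi)$. Applying the inequality to the initial vectors $(0,1)$ and $(\hat M_{22},-\hat M_{21})$ gives

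$$|\hat M_{12}|^2,\ |\hat M_{21}|^2\le|\hat M_{22}|^2-1 .$$

Since $\det\hat M=1$, also $|\hat M_{11}|\le|\hat M_{22}|$. Thus $|\hat M_{22}|\ge1$ and $\|M\|\le2|\hat M_{22}|$.

The functions $1/\hat M_{22}$ are analytic and bounded by 1 in the upper half-plane, and they converge uniformly on a boundary interval. By the two-constants theorem they converge at $\lambda=i$ to the value for the well, which is nonzero. So the nonnegative harmonic functions $H=\log|\hat M_{22}|$ satisfy $H(i)\le C$. The Poisson representation and Harnack's inequality give, for $\tau>0$,

$$\frac1\pi\int_{\mathbb R}\frac{H(\xi+i\tau)}{1+\xi^2}\,d\xi\le H(i+i\tau)\le C(1+\tau).$$

The subharmonic functions $\log^+\|M\|$ are symmetric under conjugation, so they are bounded in $L^1_{\rm loc}(\mathbb C)$. By the mean value inequality they are locally uniformly bounded. Vitali's theorem now gives $M\to M_0$ locally uniformly in $\mathbb C$.

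Use Eq. (2.4) with $w=w_0+2u$, where $w_0=\mu(y+b)$. Then

$$M=\big(1+(\mu L+2u_*)\sigma_-\big)\Big(1+\lambda\int G(w)+\lambda^2\iint_{y'<y}G(w(y))G(w(y'))+\cdots\Big).$$

The $(1,2)$ entry of the double integral is $2\int yw$. Convergence of the first three Taylor coefficients therefore shows that $u_*\to0$, and that $\int w$, $\int w^2$ and $\int yw$ tend to their values for $w_0$. Because $w_0$ is affine, it follows that

$$4\|u\|^2=\int w^2-2\int ww_0+\int w_0^2\to0. \qquad ∎$$

## 4. Scattering From N Dirac Delta Potentials

We now optimize over all positions and strengths. Define

$$\mathcal A_N=\inf_{N\text{-arrays}}\ \max_{E\in J}\|S(E)-S_0(E)\|,\qquad \Gamma=\min_{E_0\in\mathbb R}\ \max_{E\in J}\frac{\sqrt{E^2-m^2}\;|E-E_0|}{E-m+V_0}>0 .$$

**Theorem 1.** *For every well and every window,*

$$\boxed{\ \lim_{N\to\infty}N^2\mathcal A_N=\frac{V_0^2L^3}{6}\,\Gamma\ } \tag{4.1}$$

*Proof of the upper bound.* Divide $[-b,b]$ into $N$ cells $I_j$ of length $h=L/N$, and fix a real continuous function $f$. At the midpoint of $I_j$ place a delta of strength

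$$v_j=\int_{I_j}(-V_0+h^2f)\,dy .$$

Up to $O(h^2)$, $u$ is a sawtooth with mean zero and mean square $V_0^2h^2/12$ on each cell. Both $[u]$ and $u_*$ are $O(h^2)$, so the remainder in Eq. (3.3) is $O(h^3)$. The first bracket in that equation equals $V_0\int P+\sum v_jP(y_j)$. The error formula for the midpoint rule gives

$$h^{-2}Q\to Q_f=2\lambda\int fP+\frac{\lambda V_0}{12}\int P''-\frac{\lambda^2V_0^2}{3}\int P .$$

The trace of $Q_f$ is $2\lambda\int f-\lambda^2V_0^2L/3$. The two entries of the traceless part of $2\int fP$ are the real and imaginary parts of $\int fe^{2i\eta y}$.

The map $f\mapsto(\int f,\int fe^{2i\eta y})$ has dense range in the real Banach space $\mathbb R\times C(J;\mathbb C)$. Indeed, $\eta$ is positive and increasing on $J$. An annihilating functional is therefore a real number $c$ together with a complex measure $\nu$ on $\eta(J)$ such that

$$c+\operatorname{Re}\int e^{2i\eta y}\,d\nu(\eta)=0\qquad(|y|\le b).$$

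By analyticity this holds for all real $y$. The sets $\{0\}$, $\eta(J)$ and $-\eta(J)$ are disjoint, so uniqueness of the Fourier transform gives $c=0$ and $\nu=0$.

Consequently, for any $E_0$, we can bring $Q_f$ arbitrarily close to

$$-\frac{V_0^2L}{3}\,\lambda\,(E-E_0)\,\frac{D^2}{\operatorname{tr}D^2}, \tag{4.2}$$

uniformly on $J$. With the minimizing $E_0$, Eq. (3.1) gives $\limsup N^2\mathcal A_N\le V_0^2L^3\Gamma/6$.

*Proof of the lower bound.* Take $N$-arrays whose errors satisfy $\varepsilon_N\le\mathcal A_N+N^{-3}=O(N^{-2})$. The deltas divide $[-b,b]$ into at most $N+1$ intervals, of lengths $l_j$. On each of them $u$ has slope $V_0$, so

$$\|u\|^2\ge\frac{V_0^2}{12}\sum_jl_j^3\ge\frac{V_0^2L^3}{12(N+1)^2}. \tag{4.3}$$

Thus $Q=O(\varepsilon_N)=O(\|u\|^2)$. By Lemma 2, $\|u\|+|u_*|\to0$, so Lemma 1 applies.

Since $[u]\le\sqrt L\,\|u\|$, the trace of Eq. (3.3) gives $u_*=O(\|u\|^2)$. The full equation then gives

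$$\int u\,e^{\pm2i\eta y}\,dy=O(\|u\|^2),\qquad E\in J .$$

These exponentials span a dense subspace of $L^2(-b,b)$, so $u/\|u\|$ tends weakly to zero. Integration is a compact map from $L^2$ to $C[-b,b]$, and hence $[u]=o(\|u\|)$. Returning to Eq. (3.3), we obtain

$$\operatorname{tr}Q=2\lambda u_*-4\lambda^2\|u\|^2+o(\|u\|^2)=-4\lambda\|u\|^2(E-E_0)+o(\|u\|^2), \tag{4.4}$$

where $E_0=u_*/(2\|u\|^2)-m$ does not depend on $E$. Eq. (3.2) now gives $\varepsilon_N\ge(2\Gamma-o(1))\|u\|^2$, and Eq. (4.3) completes the proof. ∎

The barrier comes from the relativistic factor $\lambda=E+m$, which enters the two terms of Eq. (4.4) with different powers. The deformation acts through $L$. It lowers the constant in Eq. (4.1) and keeps it below $\pi^3V_0^2\Gamma/(6q^{3/2})$, however wide the well is.

Eqs. (3.1) and (4.2) also show that a diagonal sequence of the arrays above satisfies $S=e^{i\vartheta(E)}S_0+o(N^{-2})$ with $\vartheta$ real. Thus, for every well, there are arrays with

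$$\max_J|T-T_0|=o(N^{-2}). \tag{4.5}$$

The unavoidable error is a pure phase. The next two sections show how much is gained by giving up the phase altogether.

## 5. Scattering From the Darboux Partner of the Well

From now on potentials are even, and we work on $y\ge0$. Half of a central delta is assigned to each side. Let $(\phi_e,\chi_e)$ and $(\phi_o,\chi_o)$ start from $(1,0)$ and $(0,1)$ at the origin. Define

$$\Pi(\lambda)=\kappa^2\phi_e\phi_o+\chi_e\chi_o,\qquad \kappa^2=\frac{\lambda-2m}{\lambda}, \tag{5.1}$$

evaluated to the right of the potential, where it is independent of $y$. The function $\Pi$ is entire because $\phi_o=0$ at $\lambda=0$.

For $E>m$, write $\phi_{e,o}=A_{e,o}\cos(py+\delta_{e,o})$ in that region. Then $\Pi=\kappa^2A_eA_o\cos(\delta_e-\delta_o)$, while the Wronskian gives $1=\kappa A_eA_o\sin(\delta_e-\delta_o)$. Since $T=\sin^2(\delta_e-\delta_o)$,

$$T=\frac1{1+\Pi^2/\kappa^2}.\qquad\text{For the well,}\quad \Pi_0=-V_0\frac{\sin\eta L}{\eta}. \tag{5.2}$$

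The sign of $\Pi$ does not affect $T$, and our arrays will approximate $-\Pi_0$.

We need a family of auxiliary media near the well. For a pair $\theta=(f_1,f_2)$ of real continuous functions on $[0,b]$, consider

$$\phi'=\lambda\chi,\qquad\chi'=\big(\mu+f_1-\lambda(1+f_2)\big)\phi, \tag{5.3}$$

and let $\Pi_\theta$ be the expression (5.1) at $y=b$. We use the norms

$$\|\theta\|=\sup_{0\le y<b}\frac{|f_1|+|f_2|}{b-y},\qquad\|F\|_R=\max_{|\lambda|\le R}e^{-L|\operatorname{Im}\lambda|}|F(\lambda)|,$$

with $R\ge\max(1,4m)$. Positive constants $c,C$ now depend only on $m,V_0,b$.

For $\theta=0$, the propagator over a distance $l\le b$ is

$$\begin{pmatrix}\cos\eta l&\lambda\eta^{-1}\sin\eta l\\(\mu-\lambda)\eta^{-1}\sin\eta l&\cos\eta l\end{pmatrix}=O\big(e^{l|\operatorname{Im}\lambda|}\big),\qquad\lambda\in\mathbb C. \tag{5.4}$$

By Gronwall's inequality, the same bound holds for Eq. (5.3) when $|\lambda|\le R$ and $R\|\theta\|\le1$.

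**Lemma 3.** *For $\|\theta\|\le c$ and every integer $k\ge1$ there is an even $(4k+1)$-array, with $|v_j|\le C$, whose positions and strengths depend continuously on $\theta$. If $R\|\theta\|\le1$ and $k\ge CR^2$, its function $\Pi_{\theta,k}$ satisfies*

$$\|\Pi_{\theta,k}+\Pi_\theta\|_R\le CR^2/k. \tag{5.5}$$

*Proof. Step 1: the ground state.* We seek $\lambda_0\in(0,2m)$ at which $\phi_e>0$ on $[0,b]$ and $\rho=\chi_e/\phi_e$ satisfies

$$\lambda_0s=2m,\qquad s=1+\rho(b)^2 .$$

For $\theta=0$ this condition reads $\lambda+(\lambda-\mu)\tan^2\eta b=2m$. On the range $\lambda>\max(0,\mu)$, $\eta b<\pi/2$, the left side has positive derivative and increases from $\max(0,\mu)<2m$ to infinity. So there is a simple root. By the implicit function theorem it persists for small $\theta$ and depends continuously on $\theta$.

The function $\rho$ solves

$$\rho'=\mu+f_1-\lambda_0(1+f_2+\rho^2),\qquad\rho(0)=0. \tag{5.6}$$

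Since $\lambda_0>\mu$ at $\theta=0$, we have $\rho'\le-c$ for small $\theta$. Hence $\rho(b)^2-\rho(y)^2\ge c(b-y)$.

Put $\ell=(1+f_2+\rho^2)/s$. Because $|f_2|\le\|\theta\|(b-y)$, for small $\theta$ we get

$$c\le\ell\le1-c(b-y)\le1+f_2,\qquad\ell(b)=1 .$$

It follows that

$$\nu:=\frac{1+f_2}{\ell^2}-1\ge0,\qquad\tilde b:=\int_0^b\ell\,dy<b. \tag{5.7}$$

These two inequalities will allow us to build the partner from deltas inside the well.

*Step 2: the partner.* For a solution of Eq. (5.3), set

$$X=\frac{\lambda}{\lambda-\lambda_0}(\chi-\rho\phi),\qquad Y=-s\phi .$$

Eq. (5.6) gives $X'=\lambda(\ell Y-\rho X)$ and $Y'=(2m-s\lambda)X+\lambda\rho Y$. Introduce

$$z=\int_0^y\ell,\qquad\zeta=Y-2m(y-z)X,\qquad\bar w=2m(y-z)-\rho/\ell .$$

Substitution yields

$$\frac{d}{dz}\binom X\zeta=A\binom X\zeta,\qquad A=\lambda G(\bar w)+(2m-\lambda\nu)\sigma_-,\qquad0\le z\le\tilde b. \tag{5.8}$$

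At the right end put $\tilde\chi=\zeta+\bar w(\tilde b)X$. Using $\ell(b)=1$ and $\lambda_0s=2m$, we find there

$$(X,\tilde\chi)=\frac{\lambda}{\lambda-\lambda_0}\big(\chi-\rho\phi,\ -\rho\chi-\kappa^2\phi\big).$$

This map multiplies the bilinear form in Eq. (5.1) by

$$\frac{\lambda^2(\kappa^2+\rho(b)^2)}{(\lambda-\lambda_0)^2}=\frac{s\lambda}{\lambda-\lambda_0}.$$

At the origin, the initial vectors $(1,0)$ and $(0,1)$ are sent to $(0,-s)$ and $(\lambda/(\lambda-\lambda_0),0)$. After dividing by these normalizations, the expression (5.1) formed from $(X,\tilde\chi)$ is exactly $-\Pi_\theta$.

*Step 3: the array.* Divide $[0,\tilde b]$ into $k$ equal cells, and let $\langle\cdot\rangle$ denote the mean in $z$ over a cell. On the two halves of each cell, give $w$ the two values

$$\langle\bar w\rangle\pm\sqrt{\langle\bar w^2+\nu\rangle-\langle\bar w\rangle^2}.$$

They are real by Eq. (5.7), uniformly bounded, and continuous in $\theta$. Put $w=0$ for $z<0$ and $w=\bar w(\tilde b)$ for $z>\tilde b$.

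Now regard $z$ as the physical coordinate of Eq. (2.1). Take $V=\frac12\,dw/dz$ and add its mirror image. This is an even $(4k+1)$-array, and it lies inside the well because $\tilde b<b$.

By Eq. (2.4) its generator is $A_k=\lambda G(w)+2m\sigma_-$. By construction, $A_k-A$ has mean zero on each cell. Hence, for $|\lambda|\le R$, the matrix $\Delta(z)=\int_0^z(A_k-A)$ is $O(R/k)$ and vanishes at both ends. If a solution of the array is written as $(1+\Delta)\Xi$, then

$$\frac{d\Xi}{dz}=(1+\Delta)^{-1}(A+A_k\Delta)\,\Xi=\big(A+O(R^2/k)\big)\Xi .$$

For $4m\le|\lambda|\le R$, the map $(\phi,\chi)\mapsto(X,\zeta)$ and its inverse are uniformly bounded. So the propagator of $A$ from $z(y')$ to $z(y)$ is $O(e^{(y-y')|\operatorname{Im}\lambda|})$. By Gronwall's inequality, the fundamental matrices of $A$ and $A_k$ at $\tilde b$ differ by $O(R^2k^{-1}e^{b|\operatorname{Im}\lambda|})$.

Since $\Pi$ is bilinear in the columns, this proves Eq. (5.5) on the annulus. The maximum principle covers $|\lambda|<4m$. ∎

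Lemma 3 alone gives only an error $O(1/N)$. In the next section we choose $\theta$ to cancel that error to high order.

## 6. Ramsauer–Townsend Effect With N Dirac Delta Potentials

By Eq. (5.2), the Ramsauer–Townsend energies of the well are the energies $E>m$ with $\eta L\in\pi\mathbb Z$. We assume

$$\cos\!\Big(L\sqrt{V_0(2m-V_0)}\Big)\ne0. \tag{6.1}$$

This is automatic for $V_0\ge2m$. For each smaller depth it excludes only a discrete set of widths.

**Theorem 2.** *Under condition (6.1) there is a sequence of even $N$-arrays, with uniformly bounded strengths, such that for every window $J$ and all sufficiently large $N$,*

$$\boxed{\ \max_{E\in J}|T(E)-T_0(E)|\le\exp\big(-N^{1/24}\big)\ } \tag{6.2}$$

*Within $\exp(-N^{1/24})$ of each Ramsauer–Townsend energy in $J$, the array has exactly one energy at which $T=1$. It has no other such energy in $J$.*

The proof uses the following solution of a finite moment problem, whose cost is polynomial in the number of moments.

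**Lemma 4.** *Let $H$ be even, entire and real on $\mathbb R$, with $|H(\xi)|\le e^{|\operatorname{Im}\xi|}$ for $|\xi|\le8n^2$. There is a real polynomial $f$ of degree at most $2n+2$, depending linearly on $H$, such that*

$$|f(t)|\le Cn^6(1-t^2)\quad(|t|\le1),\qquad\int_0^1f(t)\cos\xi t\,dt=H(\xi)+O(\xi^{2n+2})\quad(\xi\to0).$$

*Proof.* For a polynomial $\varphi$ of degree at most $2n$, put

$$\Lambda(\varphi)=\big[\varphi(-i\,d/d\xi)H\big](0),\qquad I(t,\xi)=e^{-it\xi}\sum_j\frac{\varphi^{(j)}(t)}{(i\xi)^{j+1}} .$$

Then $\partial_tI=-e^{-it\xi}\varphi(t)$, and Cauchy's formula gives

$$\Lambda(\varphi)=\frac1{2\pi}\oint_{|\xi|=8n^2}H(\xi)\,I(0,\xi)\,d\xi .$$

Suppose $|\varphi|\le1$ on $[-1,1]$. Replace $I(0,\xi)$ by $I(-1,\xi)$ on the upper semicircle and by $I(1,\xi)$ on the lower one. Markov's inequality gives $|\varphi^{(j)}(\pm1)|\le(4n^2)^j$. So the new kernels are bounded by $2e^{-|\operatorname{Im}\xi|}/|\xi|$, and they contribute at most 2.

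The differences $I(0,\xi)-I(\mp1,\xi)$ are entire and bounded by 1 on $\mathbb R$. Their integrals can be moved to the real diameter, where they contribute $O(n^2)$. Thus

$$|\Lambda(\varphi)|\le Cn^2\max_{[-1,1]}|\varphi| .$$

Let $\varphi_j$ be the orthonormal Jacobi polynomials for the weight $1-t^2$. They satisfy $|\varphi_j|\le C(j+1)^{3/2}$ on $[-1,1]$ [14]. Set

$$f(t)=2(1-t^2)\sum_{j=0}^{2n}\Lambda(\varphi_j)\,\varphi_j(t).$$

This polynomial is real and even, and it obeys the stated bound. Moreover $\frac12\int_{-1}^1t^jf\,dt=\Lambda(t^j)$ for $j\le2n$, which is the required agreement of Taylor coefficients. ∎

*Proof of Theorem 2. Step 1: linearization.* Variation of constants with the propagator (5.4) gives, for $R\|\theta\|\le1$,

$$\|\Pi_\theta-\Pi_0-\mathcal L\theta\|_R\le CR^2\|\theta\|^2,\qquad\|\mathcal L\theta\|_R\le CR\|\theta\|. \tag{6.3}$$

As in Lemma 3, small $|\lambda|$ is covered by the maximum principle. Here $\mathcal L\theta=\int_0^b(f_1-\lambda f_2)K\,dy$, with

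$$\begin{aligned}K&=\frac{p^2}{\eta^2}\sin\eta(b-y)\sin\eta(b+y)+\cos\eta(b-y)\cos\eta(b+y)\\&=K_0(\lambda)+\lambda(\lambda-\lambda_*)\frac{\cos2\eta y-1}{\eta^2},\end{aligned} \tag{6.4}$$

where $\lambda_*=2m-V_0$ and $K_0=1-2V_0\lambda\,\eta^{-2}\sin^2\eta b$. We have $K_0(0)=1$, and $K_0(\lambda_*)$ is the nonzero number in Eq. (6.1).

*Step 2: inversion to order $n$.* Take $n$ large and $R=8n^2/L+|\mu|$. Let $F$ be entire and real on $\mathbb R$. Interpolation at $0$ and $\lambda_*$, counted twice if they coincide, gives a unique decomposition

$$F=(c_1-\lambda c_2)K_0+\lambda(\lambda-\lambda_*)W$$

with $W$ entire. It satisfies

$$|c_i|\le C\|F\|_R,\qquad|W(\lambda)|\le\frac{C\|F\|_R\,e^{L|\operatorname{Im}\lambda|}}{1+|\lambda|}\quad(|\lambda|\le R).$$

Write $W=W_1-\lambda W_2$, where

$$W_2=\frac{W(\mu-\lambda)-W(\lambda)}{2\lambda-\mu},\qquad W_1=W+\lambda W_2 .$$

Both functions are invariant under $\lambda\mapsto\mu-\lambda$, so they are entire functions of $\eta^2$. Note that $|\lambda|\le|\eta|+|\mu|$ and $|\operatorname{Im}\lambda|\le|\operatorname{Im}\eta|$. The even functions $H_i(\eta)=c_i+\eta^2W_i$ therefore satisfy

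$$|H_i(\eta)|\le Cn^2\|F\|_R\,e^{L|\operatorname{Im}\eta|}\qquad(L|\eta|\le8n^2).$$

Lemma 4, with $\xi=L\eta$ and $t=y/b$, provides polynomials $f_i$ such that

$$\int_0^bf_i\cos2\eta y\,dy=H_i+O(\eta^{2n+2}).$$

Define $\mathcal BF=(f_1,f_2)$. The map $\mathcal B$ is linear and has finite-dimensional range. By Lemma 4 and Eq. (6.4),

$$\|\mathcal BF\|\le Cn^8\|F\|_R,\qquad\frac{F-\mathcal L\mathcal BF}{\lambda^n(\lambda-\mu)^n}\ \text{ is entire}. \tag{6.5}$$

*Step 3: a fixed point.* Put $\mathcal E(\theta)=-\Pi_{\theta,k}-\Pi_0-\mathcal L\theta$. Eqs. (5.5), (6.3) and (6.5) give

$$\|\mathcal E(\theta)\|_R\le Cn^4\big(k^{-1}+\|\theta\|^2\big),\qquad\|\mathcal B\mathcal E(\theta)\|\le C_1n^{12}\big(k^{-1}+\|\theta\|^2\big).$$

Choose $\delta=(2C_1n^{12})^{-1}$ and $k=\lceil\delta^{-2}\rceil$. For large $n$, all the preceding smallness conditions hold on the ball $\|\theta\|\le\delta$ in the range of $\mathcal B$. The map $\theta\mapsto-\mathcal B\mathcal E(\theta)$ is continuous and sends this ball into itself. By Brouwer's theorem it has a fixed point.

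At the fixed point,

$$\mathcal D:=-\Pi_{\theta,k}-\Pi_0=\mathcal E(\theta)-\mathcal L\mathcal B\mathcal E(\theta).$$

So $\mathcal D$ is divisible by $\lambda^n(\lambda-\mu)^n$, and $\|\mathcal D\|_R\le\|\mathcal E(\theta)\|_R+\|\mathcal L\theta\|_R\le C$. Apply the maximum principle to the quotient on $|\lambda|\le n$. On any fixed compact set $\mathcal K\subset\mathbb C$ this gives, for large $n$,

$$|\mathcal D(\lambda)|\le Ce^{Ln}\left(\frac{|\lambda(\lambda-\mu)|}{n(n-|\mu|)}\right)^{n}\le\left(\frac{C_{\mathcal K}}{n}\right)^{2n}. \tag{6.6}$$

Given $N$, take the largest $n$ with $4k+1\le N$, and give any unused deltas strength zero. Then $n\ge cN^{1/24}$, so the bound (6.6) is $o(\exp(-N^{1/24}))$. Since $\kappa$ is bounded below on $J$, Eq. (5.2) gives Eq. (6.2).

Finally, the zeros of $\Pi_0$ in the window are simple. By Rouché's theorem, $\Pi_{\theta,k}$ has exactly one zero in the disc of radius $\exp(-N^{1/24})$ around each of them. That zero is real because nonreal zeros occur in conjugate pairs. Elsewhere in the window $|\Pi_0|>|\mathcal D|$, so there are no further zeros. ∎

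The arrays of Theorem 2 do not resemble the well. Solving Eq. (2.1) at $\lambda=0$ gives $\Pi(0)=\int V\,dy$, so $\mathcal D(0)=0$ implies $\sum_jv_j=+V_0L$. Their total strength is repulsive and exactly opposite to that of the well.

## 7. Conclusions

The graphical simulation proposed in [1] has two different quantitative forms. If the whole scattering matrix is to be reproduced, the best error with $N$ deltas is $(1+o(1))\,V_0^2L^3\Gamma/(6N^2)$, whatever their strengths and positions in the well. If only the reflection and transmission coefficients are required, the error can be made at most $\exp(-N^{1/24})$ for large $N$. One sequence of arrays then serves every window, and each Ramsauer–Townsend resonance remains a point of exactly perfect transmission.

The lower bound in Theorem 1 uses the confinement of the deltas to the well. The exponent $1/24$ in Theorem 2 has not been optimized, and we have no matching lower bound. For the wells excluded by Eq. (6.1), we have proved only the weaker estimate (4.5).
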